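\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{\textbf{A short proof of the linear reservoir embedding theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grigoryeva, Hart, and Ortega proved that a randomly generated linear reservoir, driven by a generic observation of an invertible dynamical system, almost surely embeds the phase space into its state space. This paper gives a short and self-contained proof of their theorem. We show that the generalized synchronization of a reachable linear reservoir is, in a suitable basis, exactly the delay map of another observation, and that the passage from one observation to the other is an automorphism of the Banach space of observations. What remains is an elementary dimension count. The argument also removes the requirement that the reservoir dimension exceed the least common multiple of the periods, and it allows countably many periodic orbits.
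\end{abstract}

\section{Introduction}

One scalar measurement of a dynamical system, recorded at enough consecutive times, typically determines the state of the system. This is the content of Takens' Theorem \cite{takens}. We recall it, following \cite{huke}, as a point of comparison; our proofs do not use it.

\begin{theorem}[Takens]
\label{takens}
Let $\phi$ be a $C^2$ diffeomorphism of a compact $q$-dimensional manifold $M$. Suppose that the points of period at most $2q$ are finite in number and that, at each such point $m$ of period $n$, the map $T_m\phi^n$ has no repeated eigenvalue. Then $(\omega,\omega\circ\phi,\ldots,\omega\circ\phi^{2q}):M\to\R^{2q+1}$ is an embedding for generic $\omega\in C^2(M,\R)$.
\end{theorem}

Reservoir computing replaces the list of delayed measurements by the state of a randomly generated system that the measurements drive. A linear reservoir is given by a state map $F(\mathbf{x},z)=A\mathbf{x}+\bC z$, with $A\in\mathbb{M}_{N,N}$ and $\bC\in\R^N$. When the spectral radius $\rho(A)$ is less than one, the only bounded solution of $\mathbf{x}_t=F(\mathbf{x}_{t-1},\omega(\phi^t(m)))$, $t\in\mathbb{Z}$, is $\mathbf{x}_t=f_\omega(\phi^t(m))$, where
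\begin{equation}
\label{gs}
f_\omega:=\sum_{j=0}^{\infty}A^j\bC\,(\omega\circ\phi^{-j}).
\end{equation}
The map $f_\omega:M\to\R^N$ is called the {\bfi generalized synchronization} (GS). If it is an embedding, then the reservoir states carry a conjugate copy of the dynamics.

The main theorem of Grigoryeva, Hart, and Ortega \cite[Theorem 4.5]{GHO} says that this is the typical situation.\footnote{Statement numbers and comparisons refer to the arXiv version of \cite{GHO}.} They assume that $\phi\in{\rm Diff}^2(M)$ has finitely many periodic orbits, that the derivative of the return map of each one has distinct eigenvalues, and that $N>\max\{2q,\ell\}$, where $\ell$ is the least common multiple of the periods. They draw the entries of $A$ and $\bC$ independently from distributions without atoms. Their conclusion is that almost surely, after rescaling, $f_\omega$ is an embedding for {\it generic} $\omega$, that is, for all $\omega$ in an open and dense subset of $C^2(M,\R)$.

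The proof in \cite{GHO}, also presented in \cite{thesis}, adapts Huke's proof of Theorem \ref{takens} to the series \eqref{gs}. A local perturbation of $\omega$ affects infinitely many terms of that series. The tail is therefore controlled by means of shrinking balls and their return times, once for immersivity and once for injectivity. The periodic points call for a further independence condition on certain resolvents of $A$, together with a random matrix argument to verify it.

{\it We show that there is no tail to control. If $\bC,A\bC,\ldots,A^{N-1}\bC$ are linearly independent, then a change of basis in $\R^N$ turns $f_\omega$ into the finite delay map $(\eta,\eta\circ\phi^{-1},\ldots,\eta\circ\phi^{-(N-1)})$ of a new observation $\eta$, and $\omega\mapsto\eta$ is an automorphism of $C^2(M,\R)$.}

The reservoir thus drops out of the problem. We then prove the required statement about delay maps directly, with one dimension count that serves for both immersivity and injectivity. The outcome, Theorem \ref{main}, contains the theorem of \cite{GHO}. It needs only $N\geq 2q+1$ and allows countably many periodic orbits.

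The tools are classical. The change of basis is the one that gives the controller canonical form in linear control theory \cite{sontag}, and it is built from the row vector in Ackermann's pole placement formula. For linear reservoirs, Verzelli, Alippi, Livi, and Ti\v{n}o \cite{verzelli} used the Cayley--Hamilton Theorem to factor the state through the controllability matrix. Their coordinates are in general not the successive delays of a single signal. The effect of linear filters on delay reconstruction was studied in \cite{BHM} for non-recursive filters and in \cite{davies} for recursive ones. Our dimension count is a local form of the rank argument of Sauer, Yorke, and Casdagli \cite{SYC}, and we globalize it with Baire's Theorem, as is done in the topological setting in \cite{GQS}. Two related lines of work vary the reservoir: \cite{hart} obtains embeddings for generic nonlinear state maps, and \cite{brivadis} obtains injectivity for a fixed observation that already distinguishes past trajectories (see \cite{KKL} for the link with reservoirs). We have not found in the literature the reduction of the reservoir embedding theorem to delay maps, which is our main contribution.

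Section \ref{prelim} contains this reduction (Proposition \ref{normal}) and the dimension count (Lemma \ref{avoid}). Immersivity is proved in Section \ref{imm}. Section \ref{emb} adds injectivity and deduces the theorem on random reservoirs.

\section{Definitions and preliminary discussion}
\label{prelim}

Throughout, $M$ is a smooth compact manifold of dimension $q\geq1$ with a Riemannian metric, $\phi\in{\rm Diff}^2(M)$, and $\psi:=\phi^{-1}$. Periods are always minimal periods. We write $E$ for the Banach space $C^2(M,\R)$, and we put
\begin{equation*}
U\eta:=\eta\circ\psi,\qquad \Phi_\eta:=\left(\eta,U\eta,\ldots,U^{N-1}\eta\right)^{\top},\qquad \eta\in E.
\end{equation*}
By the chain rule $U$ is a bounded operator on $E$, and $\|U\|\geq1$ because $U$ fixes the constants. The {\bfi delay map} $\Phi_\eta\in C^2(M,\R^N)$ depends linearly and continuously on $\eta$. A subset of $E$ is {\it residual} if it contains a countable intersection of open dense sets. Countable intersections of residual sets are residual, and residual sets are dense by Baire's Theorem.

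We use three textbook facts from differential topology \cite[Chapters 2 and 3]{hirsch}.
\begin{description}
\item[(a)] As $M$ is compact, an injective immersion of $M$ is an embedding, and both the immersions and the embeddings form open subsets of $C^1(M,\R^N)$.
\item[(b)] The image of a $C^1$ map from a manifold of dimension less than $N$ into $\R^N$ has measure zero.
\item[(c)] The values and differentials of a smooth function at finitely many distinct points of $M$ can be prescribed arbitrarily, using bump functions.
\end{description}
Since $D(U^j\eta)(m)=D\eta(\psi^j(m))\circ T_m\psi^j$ and $T_m\psi^j$ is invertible, {\bf (c)} has the following consequence.
\begin{description}
\item[(d)] If $m,\psi(m),\ldots,\psi^{k-1}(m)$ are distinct, then the covectors $D(U^j\eta)(m)$, $0\leq j<k$, can be prescribed arbitrarily by the choice of $\eta\in E$.
\end{description}

We call the state map $F$ {\bfi reachable} if the matrix $Q:=(\bC|A\bC|\cdots|A^{N-1}\bC)$ is invertible. We call it {\bfi admissible} if $\rho(A)<1$ and $\omega\mapsto f_\omega$ maps $E$ continuously into $C^2(M,\R^N)$. The condition
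\begin{equation}
\label{small}
\rho(A)\,\|U\|<1
\end{equation}
implies admissibility. Indeed, it gives $\rho(A)<1$ and, by the spectral radius formula, $\sum_j\|A^j\|\|U\|^j<\infty$. The series \eqref{gs} then converges in the $C^2$ norm and defines a bounded linear map of $\omega$.

\begin{proposition}[Synchronizations are delay maps]
\label{normal}
Let $F$ be admissible and reachable. Then there are an invertible matrix $P\in\mathbb{M}_{N,N}$ and a bounded linear operator $R:E\to E$ with bounded inverse such that
\begin{equation}
\label{identity}
Pf_\omega=\Phi_{R\omega}\qquad\text{for all }\omega\in E.
\end{equation}
\end{proposition}

\noindent\textbf{Proof.\ \ } Let $\bw$ be the last row of $Q^{-1}$ and set $r_i:=\bw A^{N-1+i}\bC$ for $i>-N$. The choice of $\bw$ means that $r_i=0$ for $i<0$ and $r_0=1$, and $\rho(A)<1$ gives $\sum_i|r_i|<\infty$. Let $P$ be the matrix with rows $\bw A^{N-1-k}$, $0\leq k<N$. The product $PQ=(r_{j-k})_{k,j}$ is triangular with unit diagonal, so $P$ is invertible. Define
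\begin{equation*}
R\omega:=\bw A^{N-1}f_\omega=\sum_{i\geq0}r_i\,U^i\omega.
\end{equation*}
The series converges uniformly on $M$, and $R$ is a bounded operator on $E$ by admissibility. The $k$th component of $Pf_\omega$ is $\sum_{j\geq0}r_{j-k}U^j\omega=U^kR\omega$, which proves \eqref{identity}.

To invert $R$, write $\det(z\mathbb{I}-A)=\sum_{k=0}^Na_kz^{N-k}$, so that $a_0=1$. By the Cayley--Hamilton Theorem,
\begin{equation*}
\sum_{k=0}^Na_kr_{i-k}=\bw A^{i-1}\Big(\sum_{k=0}^Na_kA^{N-k}\Big)\bC=0\qquad\text{for all }i\geq1.
\end{equation*}
Together with $a_0r_0=1$, this says that $\big(\sum_{k=0}^Na_kz^k\big)\big(\sum_{i\geq0}r_iz^i\big)=1$. Hence the bounded operator $\sum_{k=0}^Na_kU^k$ is a two-sided inverse of $R$. \quad$\blacksquare$

\medskip

The next lemma is the dimension count.

\begin{lemma}
\label{avoid}
Let $X$ be a second-countable manifold of dimension less than $N$. Let $\eta\mapsto G_\eta$ be a linear map from $E$ to $C^1(X,\R^N)$ such that $G_\eta(\xi)$ is jointly continuous in $(\eta,\xi)$. Call $\xi\in X$ {\bfi free} if the vectors $G_\eta(\xi)$, $\eta\in E$, span $\R^N$. Then, for all $\eta$ in a residual subset of $E$, the map $G_\eta$ vanishes at no free point.
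\end{lemma}

\noindent\textbf{Proof.\ \ } Given a free point, choose $\eta_1,\ldots,\eta_N$ so that the matrix $L(\xi):=(G_{\eta_1}(\xi)|\cdots|G_{\eta_N}(\xi))$ is invertible at that point, and hence on an open neighborhood $O$ of it. Let $K\subset O$ be a compact neighborhood of the point. The set of those $\eta$ for which $G_\eta$ has no zero in $K$ is open, by compactness. It is also dense. Indeed, for $\eta\in E$, $\mathbf{t}\in\R^N$, and $\xi\in O$,
\begin{equation*}
G_{\eta+t_1\eta_1+\cdots+t_N\eta_N}(\xi)=\mathbf{0}\quad\Longleftrightarrow\quad \mathbf{t}=-L(\xi)^{-1}G_\eta(\xi),
\end{equation*}
and by {\bf (b)} there are arbitrarily small $\mathbf{t}$ outside the image of the $C^1$ map $\xi\mapsto-L(\xi)^{-1}G_\eta(\xi)$ on $O$. Since $X$ is second-countable, countably many of the neighborhoods $K$ cover the free points. \quad$\blacksquare$

\section{Immersive generalized synchronizations}
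\label{imm}

We first prove that the GS is generically an immersion, for which $N\geq2q$ is enough.

\begin{theorem}
\label{immersion}
Suppose that $\phi\in{\rm Diff}^2(M)$ satisfies the following two conditions:
\begin{description}
\item[(i)] $\phi$ has at most countably many periodic points.
\item[(ii)] If $m$ is a periodic point of period $n$, then $T_m\phi^{-n}$ has $q$ distinct complex eigenvalues.
\end{description}
Let $F$ be admissible and reachable, with $N\geq2q$. Then $f_\omega$ is an immersion for generic $\omega\in C^2(M,\R)$.
\end{theorem}

\paragraph{About the hypotheses.} All of them are among the hypotheses of \cite[Theorem 3.1]{GHO}, except that {\bf (i)} has ``countably'' in place of ``finitely''. The resolvent conditions in that theorem are not needed. The weaker form of {\bf (i)} matters for chaotic systems, since a transverse homoclinic point forces infinitely many periodic orbits. For example, a hyperbolic automorphism of the two-torus satisfies {\bf (i)} and {\bf (ii)} but is not covered by \cite{GHO}.

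\paragraph{Proof of the Theorem.} By Proposition \ref{normal}, it suffices to show that the set of those $\eta$ for which $\Phi_\eta$ is an immersion is open and dense in $E$. It is open by {\bf (a)}. We show that it is residual.

\medskip

\noindent{\bf Step 1. Periodic points.} Let $m$ have period $n$ and put $\Lambda:=T_m\psi^n$. For $\eta\in E$, let $\delta(\eta)$ be the determinant of the $q$ covectors $D(U^j\eta)(m)$, $0\leq j<q$, in a fixed basis. These are the first $q$ rows of $D\Phi_\eta(m)$, so $\Phi_\eta$ is immersive at $m$ whenever $\delta(\eta)\neq0$. By the chain rule,
\begin{equation}
\label{return}
D(U^{j+n}\eta)(m)=D(U^j\eta)(m)\,\Lambda.
\end{equation}
By {\bf (ii)}, the minimal polynomial of $\Lambda$ has degree $q$. So there is a cyclic covector $\alpha$, that is, one for which $\alpha,\alpha\Lambda,\ldots,\alpha\Lambda^{q-1}$ is a basis of $T^*_mM$. List the integers $0,\ldots,q-1$ one residue class modulo $n$ at a time,
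\begin{equation*}
0,\ n,\ 2n,\ \ldots,\quad 1,\ 1+n,\ 1+2n,\ \ldots,\quad\ldots,
\end{equation*}
and let $\sigma(j)\in\{0,\ldots,q-1\}$ be the position of $j$ in the list. Then $\sigma$ is a permutation, and $\sigma(j+n)=\sigma(j)+1$ whenever $j+n<q$. Use {\bf (d)} to choose $\eta_0$ with
\begin{equation*}
D(U^j\eta_0)(m)=\alpha\Lambda^{\sigma(j)}
\end{equation*}
for $0\leq j<\min\{n,q\}$. By \eqref{return}, the same equality holds for all $0\leq j<q$, and therefore $\delta(\eta_0)\neq0$.

For every $\eta$, the function $t\mapsto\delta(\eta+t\eta_0)$ is a polynomial with leading coefficient $\delta(\eta_0)$, so it has finitely many zeros. Hence the open set $\{\delta\neq0\}$ is dense in $E$. By {\bf (i)}, $\Phi_\eta$ is immersive at all periodic points for a residual set of $\eta$.

\medskip

\noindent{\bf Step 2. The other points.} Apply Lemma \ref{avoid} to the unit tangent bundle $X$ of $M$, which has dimension $2q-1<N$, and to $G_\eta(m,\mathbf{v}):=D\Phi_\eta(m)\mathbf{v}$. This map is $C^1$ because $\Phi_\eta$ is $C^2$. If $m$ is not periodic, then {\bf (d)} allows us to prescribe all $N$ rows of $D\Phi_\eta(m)$, so $(m,\mathbf{v})$ is free. Hence $\Phi_\eta$ is immersive at all non-periodic points for a residual set of $\eta$. \quad$\blacksquare$

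\section{Linear reservoir embeddings}
\label{emb}

With one more dimension, the same lemma gives injectivity. The random case then reduces to checking reachability.

\begin{theorem}
\label{embedding}
In the hypotheses of Theorem \ref{immersion}, suppose that $N\geq2q+1$. Then $f_\omega$ is an embedding for generic $\omega\in C^2(M,\R)$.
\end{theorem}

\noindent\textbf{Proof.\ \ } By Proposition \ref{normal} we may again work with $\Phi_\eta$. In view of {\bf (a)} and the previous proof, it is enough to show that $\Phi_\eta$ is injective for a residual set of $\eta$.

\medskip

\noindent{\bf Step 1. Pairs of periodic points.} For $x\neq y$, the condition $\eta(x)\neq\eta(y)$ defines an open dense subset of $E$ and implies $\Phi_\eta(x)\neq\Phi_\eta(y)$. By {\bf (i)}, there are only countably many pairs of periodic points, so $\Phi_\eta$ separates all of them for a residual set of $\eta$.

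\medskip

\noindent{\bf Step 2. The other pairs.} Apply Lemma \ref{avoid} to $X:=\{(x,y)\in M\times M\mid x\neq y\}$, which has dimension $2q<N$, and to $G_\eta(x,y):=\Phi_\eta(x)-\Phi_\eta(y)$. We only need to check that $(x,y)$ is free when $x$ and $y$ are not both periodic. Exchanging the two points does not affect freeness, so we may assume that
\begin{equation}
\label{order}
x\text{ is not periodic}\qquad\text{and}\qquad x\neq\psi^k(y)\ \text{ for all }k\geq0.
\end{equation}
Indeed, if a non-periodic $x$ equals $\psi^k(y)$ with $k\geq1$, then $y$ lies on the same infinite orbit and \eqref{order} holds after the exchange.

For $0\leq i<N$, use {\bf (c)} to choose $\eta_i\in E$ that equals $1$ at $\psi^i(x)$ and $0$ at every other point of the finite set $\{\psi^j(x),\psi^j(y)\mid 0\leq j<N\}$. The $j$th component of $G_{\eta_i}(x,y)$ is $\eta_i(\psi^j(x))-\eta_i(\psi^j(y))$. By \eqref{order}, it equals $1$ for $j=i$ and $0$ for $j>i$. The vectors $G_{\eta_i}(x,y)$ are thus the columns of a triangular matrix with unit diagonal, and $(x,y)$ is free. \quad$\blacksquare$

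\paragraph{Relation with Takens' Theorem.} It is observed in \cite{GHO} that the delay map is the GS of the shift reservoir, and that a reachable reservoir need not be isomorphic to the shift. Proposition \ref{normal} shows that this difference can be absorbed in the observation. For any $\phi$ and any admissible and reachable $F$, the map $f_\omega$ is generically an embedding if and only if $\Phi_\eta$ is. Versions of Takens' Theorem that restrict only the short periodic orbits therefore carry over to linear reservoirs as well.

\paragraph{Random reservoirs.} We can now prove the main theorem. Following \cite{GHO}, a real random variable is called {\it regular} if it takes each single value with probability zero.

\begin{theorem}[Linear reservoir embeddings]
\label{main}
Let $M$ be a compact manifold of dimension $q$, let $\phi\in{\rm Diff}^2(M)$ satisfy conditions {\bf (i)} and {\bf (ii)} of Theorem \ref{immersion}, and let $N\geq2q+1$. Let the entries of $\overline{A}\in\mathbb{M}_{N,N}$ and $\overline{\bC}\in\R^N$ be independent regular random variables. Then the following holds almost surely. For all non-zero real numbers $s$ and $c$ with $|s|\,\rho(\overline{A})\,\|U\|<1$, the generalized synchronization $f_\omega$ of the state map
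\begin{equation*}
F(\mathbf{x},z)=s\overline{A}\mathbf{x}+c\,\overline{\bC}z
\end{equation*}
belongs to $C^2(M,\R^N)$ for every $\omega\in C^2(M,\R)$ and is an embedding for generic $\omega\in C^2(M,\R)$.
\end{theorem}

\noindent\textbf{Proof.\ \ } The determinant of $(\bC|A\bC|\cdots|A^{N-1}\bC)$ is a polynomial in the entries of $A$ and $\bC$. It is not the zero polynomial, since it equals $1$ when $A$ is the lower shift and $\bC=(1,0,\ldots,0)^\top$. By Lemma \ref{poly}, it is almost surely non-zero at $(\overline{A},\overline{\bC})$. Rescaling multiplies it by $c^Ns^{N(N-1)/2}\neq0$, so on this event $F$ is reachable. Moreover, $F$ is admissible by \eqref{small}, and Theorem \ref{embedding} applies. \quad$\blacksquare$

\medskip

A suitable rescaling always exists: one may take $c=1$ and $s=(1+\|\overline{A}\|\|U\|)^{-1}$.

\section{Appendix: zeros of a polynomial at a random point}

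The following standard fact is also used in \cite[Lemma 6.2]{GHO}.

\begin{lemma}
\label{poly}
Let $Y_1,\ldots,Y_d$ be independent regular random variables and let $p$ be a non-zero real polynomial in $d$ variables. Then $p(Y_1,\ldots,Y_d)\neq0$ almost surely.
\end{lemma}

\noindent\textbf{Proof.\ \ } We use induction on $d$, the case $d=0$ being trivial. Regard $p$ as a polynomial in its last variable. By the induction hypothesis, its leading coefficient is almost surely non-zero at $(Y_1,\ldots,Y_{d-1})$. In that case $p(Y_1,\ldots,Y_{d-1},\cdot)$ has finitely many roots. By independence, regularity, and Fubini's Theorem, $Y_d$ is almost surely not one of them. \quad$\blacksquare$

\end{document}
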